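\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\dF}{d_{\sF}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Real tori and closed holomorphic $1$-forms]{Volume preserving complex
structures on real tori and closed holomorphic $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Classification: 32Q55, 32J17, 32J18, 53C12}

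\begin{document}

\begin{abstract}
Real tori carry complex structures which are not those of a complex torus, and
it is unknown whether such a structure can have trivial canonical bundle.
Catanese, Oguiso and Peternell excluded this for threefolds which fibre
meromorphically over a curve or a surface.

We prove that a compact complex $n$-fold with trivial canonical bundle and the
rational cohomology ring of a torus is a complex torus as soon as it has $n-2$
linearly independent closed holomorphic $1$-forms. No fibration is required. In
particular one closed holomorphic $1$-form suffices for a threefold, and
algebraic dimension at least $n-2$ suffices in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In dimensions $1$ and $2$, and among K\"ahler manifolds of any dimension, complex
tori are recognized by their homotopy type. From dimension $3$ on this fails
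without the K\"ahler assumption, by a construction of Blanchard and Sommese
(\cite{Bl53}, \cite{So75}; see also \cite{Ca04}, Section 7).

Let us recall it. Take a line bundle $L$ of degree at least $2$ on an elliptic
curve $E$, and a nowhere vanishing section of $L\oplus L$. Its multiples by the
quaternions $1,i,j,k$ span a lattice in every fibre. The quotient
$p:M\to E$ of $L\oplus L$ by these lattices is diffeomorphic to a real
$6$-torus, and $K_M=p^*L^{-2}$ is not trivial. This led Catanese
(\cite{Ca04}, p.~269) to the following question.

\vskip .2cm \noindent
{\it If a complex structure on a real torus has trivial canonical bundle, must
it be the complex structure of a complex torus?}

\vskip .2cm \noindent
Catanese, Oguiso and Peternell (\cite{COP10}, Theorem 1.1) gave a positive
answer for a threefold $X$ which is homotopy equivalent to a torus and has a
dominant meromorphic map to a curve or a surface. They also treated threefolds
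with three independent holomorphic $1$-forms or vector fields. In their closing
remark they single out an obstacle to going further: on a non-K\"ahler manifold
a closed holomorphic $1$-form need not come from a map to a complex torus.

We remove this obstacle, and we work in all dimensions. All our compact
manifolds are connected. We call a compact complex manifold $X$ of dimension $n$
a {\it rational cohomology torus} if $b_1(X)=2n$ and the cup product
$\bigwedge^\bullet H^1(X,\bQ)\to H^\bullet(X,\bQ)$ is an isomorphism. The
name is taken from \cite{DJL17}, but we make no K\"ahler assumption. We write
$$q(X)=\dim H^0(X,d\sO_X)$$
for the number of linearly independent closed holomorphic $1$-forms.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold of dimension $n$ such that
\begin{enumerate}
\item $X$ is a rational cohomology torus (for instance, $X$ is homotopy
equivalent to a complex torus);
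\item $q(X)\ge n-2$;
\item $\sO_X(K_X)\cong\sO_X$.
\end{enumerate}
Then $X$ is biholomorphic to a complex torus.
\end{theorem}

Every complex torus satisfies condition (2), whereas a very general one has no
non-trivial meromorphic fibration. In dimension $3$ we obtain

\begin{corollary}\label{three}
A compact complex threefold with trivial canonical bundle which is a rational
cohomology torus is a complex torus if and only if it carries a non-zero closed
holomorphic $1$-form.
\end{corollary}

The next theorem collects further criteria. Case (d) shows that Theorem
\ref{main} contains the main theorem of \cite{COP10}, and case (a) extends that
theorem to higher dimensions.

\begin{theorem}\label{fibred}
Let $X$ be a rational cohomology torus of dimension $n$ with trivial canonical
bundle. Then $X$ is a complex torus in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ has a dominant meromorphic map to a compact K\"ahler manifold of
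dimension at least $n-2$. This holds if the algebraic dimension satisfies
$a(X)\ge n-2$.
\item[(b)] $X$ has a surjective holomorphic map with connected fibres to a
compact K\"ahler manifold, and the fibre over some regular value is K\"ahler.
\item[(c)] $h^1(X,\sO_X)\le n+2$.
\item[(d)] $n=3$ and $X$ has a dominant meromorphic map to a compact complex
space of dimension $1$ or $2$.
\end{enumerate}
\end{theorem}

Condition (3) of Theorem \ref{main} cannot be dropped, as the product of $M$
with an abelian variety shows. It cannot even be weakened to $2K_X\equiv0$
(Remark \ref{torsion}). We do not know whether condition (2) can be dropped.
Thus Catanese's question remains open when $q(X)\le n-3$; in dimension $3$
this is the case of threefolds with no closed holomorphic $1$-form.

The earlier criterion in terms of closed $1$-forms is due to Catanese
(\cite{Ca95}; \cite{Ca04}, Proposition 2.9). It requires $q(X)=n$ and the integral
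cohomology ring of a torus, and it makes no assumption on $K_X$. More recent work uses
other additional structures. Pipitone Federico and Verbitsky \cite{PV25} exclude
exotic hypercomplex structures on tori. Wang, Yau and Zheng \cite{WYZ26} classify
the complex structures which are orthogonal for a flat metric, and show that those
of Kodaira dimension $0$ are standard. Torus quotients of algebraic dimension at
least $n-1$ are studied through Chern classes in \cite{BCDG23}.

Our proof has three parts. In Section 3 we show that the closed holomorphic
$1$-forms on $X$ have no zeros. Then $n-2$ of them define a smooth foliation by
complex surfaces, whose leaves may be dense. In Section 4 we construct a
symplectic form along the leaves which tames their complex structure. In Section
5 we use it to produce holomorphic $1$-forms on the leaves, and we extend these
to closed holomorphic $1$-forms on $X$. For $n\ge4$ the first part uses a theorem
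of Davis, L\H{o}rincz and Yang \cite{DLY24}. For threefolds we give an
elementary argument in its place.

\section{Preliminaries}

On a compact complex manifold $X$ the sequence
\begin{equation}\label{H1}
0\to H^0(X,d\sO_X)\to H^1(X,\bC)\to H^1(X,\sO_X)
\end{equation}
is exact. Moreover $H^0(X,d\sO_X)$ meets its conjugate in $H^1(X,\bC)$ only in
$0$, because pluriharmonic functions on $X$ are constant. When $K_X$ is trivial,
$\Omega$ denotes a nowhere vanishing holomorphic $n$-form.

The following is the easy case of Catanese's criterion, with rational
coefficients.

\begin{lemma}\label{qn}
A rational cohomology torus $X$ with trivial canonical bundle and
$q(X)\ge n=\dim X$ is a complex torus.
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_n$ be independent closed holomorphic $1$-forms. Their
product is non-zero in cohomology, so it is a non-zero constant multiple of
$\Omega$. Hence the $\omega_i$ form a coframe. The dual vector fields commute,
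and their flows give a transitive action of $\bC^n$ with discrete stabilizer.
\end{proof}

The next lemma is the homological form of \cite{COP10}, Proposition 2.1.

\begin{lemma}\label{betti}
Let $X'\to X$ be a modification of compact complex manifolds. Let $f:X'\to Y$ be
a surjective holomorphic map with connected fibres to a complex manifold, and let
$F$ be the fibre over a regular value. Then
$$b_1(X)\le b_1(F)+b_1(Y),\qquad q(X)\ge q(Y).$$
\end{lemma}

\begin{proof}
Holomorphic forms on $X'$ descend to $X$ by Hartogs' theorem, which gives the
second inequality. Also $b_1(X)=b_1(X')$. Let $Y^\circ$ be the set of regular
values and $X^\circ=f^{-1}(Y^\circ)$. The group $H^1(X',\bR)$ injects into
$H^1(X^\circ,\bR)$. A class in $H^1(X',\bR)$ which vanishes on $F$ restricts on
$X^\circ$ to $f^*\beta$ for some $\beta\in H^1(Y^\circ,\bR)$.

Let $D$ be a divisorial component of $Y\setminus Y^\circ$. Take a small disc in
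$X'$ whose centre lies over a general point of $D$ and whose other points lie in
$X^\circ$. Its boundary maps to a positive multiple of the meridian of $D$.
Hence $\beta$ vanishes on all these meridians, and so it extends to $Y$.
\end{proof}

\section{Zeros of closed holomorphic $1$-forms}

In this section we prove the following

\begin{theorem}\label{zeros}
Let $X$ be a compact complex manifold with trivial canonical bundle, and let
$\omega$ be a closed holomorphic $1$-form such that the complex
$(H^\bullet(X,\bC),\omega\wedge)$ is exact. Then $\omega$ has no zeros.
\end{theorem}

The hypothesis holds for every $\omega\ne0$ on a rational cohomology torus. On
K\"ahler manifolds the relation between this complex and the zeros of $\omega$
goes back to Green and Lazarsfeld \cite{GL87}; see also \cite{Sc19}. Without an
assumption on $K_X$ the statement fails even for projective manifolds
\cite{CKSW26}.

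Let $A^\bullet$ be the complex of smooth complex valued forms on $X$.

\begin{lemma}\label{tors}
There are a non-zero polynomial $P\in\bC[t]$ and $\beta(t)\in A^{n-1}[t]$ such
that $P(t)\,\Omega=(d+t\omega\wedge)\,\beta(t)$.
\end{lemma}

\begin{proof}
Let $H$ be the cohomology of $A^\bullet[t]$ for the differential
$D=d+t\omega\wedge$. Filtering by the holomorphic degree gives a spectral
sequence with $E_1^{a,b}=H^b(X,\Omega_X^a)\otimes\bC[t]$. So $H$ is a finitely
generated $\bC[t]$-module. Setting $t=0$ embeds $H/tH$ in $H^\bullet(X,\bC)$.

If $x=x_0+tx_1+\cdots$ is $D$-closed, then $dx_0=0$ and $\omega\wedge x_0=-dx_1$.
By exactness, $[x_0]=[\omega\wedge y]$ for a closed form $y$. The form
$\omega\wedge y$ is $D$-closed, and its class in $H$ is torsion since
$t\,\omega\wedge y=Dy$. Thus $H=tH+H_{\rm tors}$, and the free module
$H/H_{\rm tors}$ must vanish. It remains to observe that $D\Omega=0$.
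\end{proof}

Suppose that $\omega$ has zeros, and let $Z$ be a connected component of its zero
set. Local primitives of $\omega$ are locally constant on $Z$. Those which vanish
on $Z$ glue to a holomorphic function $f$ on a connected neighbourhood $U$ of $Z$,
with $df=\omega$ and $f|_Z=0$. We take $U$ so small that it contains no other zeros of
$\omega$. Choose $\psi\in C_c^\infty(U)$ with $\psi\ge0$ and $\psi=1$ near $Z$, and put
$$\mu=\psi\, i^{n^2}\,\Omega\wedge\bar\Omega .$$

\begin{lemma}\label{density}
The measure $f_*\mu$ on $\bC$ has a smooth density.
\end{lemma}

\begin{proof}
By Lemma \ref{tors} we have $P(t)e^{tf}\Omega=d(e^{tf}\beta(t))$ on $U$. The form
$e^{-\overline{tf}}\,\bar\Omega$ is closed. So Stokes' theorem gives
$$P(t)\int_U e^{tf-\overline{tf}}\,\mu
=-i^{n^2}\int_U e^{tf-\overline{tf}}\,d\psi\wedge\beta(t)\wedge\bar\Omega .$$
On the support of $d\psi$ the differential of the phase $2\,{\rm Im}(tf)$ has
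norm at least $c|t|$, with $c>0$. The amplitude is a polynomial in $t$ with
smooth coefficients. By repeated integration by parts the right hand side is
$O(|t|^{-N})$ for every $N$. Hence the Fourier transform of $f_*\mu$ is rapidly
decreasing.
\end{proof}

We now use the following result, which for isolated singularities goes back to
Loeser \cite{Lo85}. It is \cite{DLY24}, Theorem 1.1, in the form for
non-negative test functions given directly after that theorem. For the passage
from open subsets of $\bC^n$ to manifolds see \S1.2 there.

\begin{theorem}[Davis, L\H{o}rincz, Yang]\label{DLY}
Let $f$ be a non-constant holomorphic function on a connected complex manifold
$U$. Assume that its critical set $Z$ is compact, non-empty and contained in
$f^{-1}(0)$. Let $\mu\ge0$ be a smooth compactly supported form of top degree
which is positive along $Z$. Then the meromorphic continuation of
$$s\longmapsto\frac1{\Gamma(s+1)}\int_U|f|^{2s}\mu$$
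has a pole, namely at minus the minimal exponent of $f$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{zeros}]
Let $V\in C_c^\infty(\bC)$ be the density of $f_*\mu$. Then
$\int_U|f|^{2s}\mu=\int_\bC|w|^{2s}V(w)$. Taylor expansion of $V$ at $0$ shows that this
function has at most simple poles, all at negative integers. Its quotient by
$\Gamma(s+1)$ is therefore entire, contradicting Theorem \ref{DLY}.
\end{proof}

\begin{proof}[A proof for $n=3$ without Theorem \ref{DLY}]
Lemma \ref{density} gives $\mu\{|f|<\varepsilon\}=O(\varepsilon^2)$. Suppose
$\dim Z\ge1$. In a region where $\psi=1$, choose local coordinates
$(x,y)\in\bC^2\times\bC$ with $\{x=0\}\subset Z$. Then
$f=Q_y(x)+O(|x|^3)$, where $Q_y$ is a quadratic form. If $Q_y=0$ for all $y$, then
$\mu\{|f|<\varepsilon\}\ge c\,\varepsilon^{4/3}$, which is impossible.

Otherwise we may assume $Q_0\ne0$ and $Q_0(1,0)=0$. Put $x=(u,uv)$ and write
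$f=u^2h(u,v,y)$. The function $h(0,\cdot,0)$ has an isolated zero at $v=0$. By
Rouch\'e's theorem, $h(u,\cdot,y)$ has a zero in $|v|<1$ whenever $|u|,|y|<\delta$,
for some $\delta>0$. Since $\partial h/\partial v$ is bounded, for
$\sqrt\varepsilon<|u|<\delta$ the set of $v$ with $|f|<\varepsilon$ contains a
disc of radius $c\,\varepsilon/|u|^2$. The real Jacobian of the substitution is
$|u|^2$. Therefore
$$\mu\{|f|<\varepsilon\}\ \ge\ c'\int_{\sqrt\varepsilon<|u|<\delta}
\frac{\varepsilon^2}{|u|^2}\ \ge\ c''\varepsilon^2\log(1/\varepsilon)$$
for small $\varepsilon$, which is again impossible.

So all zeros of $\omega$ are isolated. As in \cite{COP10}, Remark 4.6, their
number, counted with positive multiplicities, is
$c_3(\Omega^1_X)=-\chi_{\rm top}(X)$. This is $0$ by the exactness hypothesis.
\end{proof}

\section{Foliations defined by closed holomorphic $1$-forms}

In this section and the next, $X$ is a rational cohomology torus of dimension $n$
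with trivial canonical bundle. We fix a subspace $W\subset H^0(X,d\sO_X)$ with
basis $\omega_1,\dots,\omega_r$, where $m:=n-r\ge1$. By Theorem \ref{zeros} the
$\omega_j$ are independent at every point. They define a smooth holomorphic
foliation $\sF$ with leaves of dimension $m$. The aim of this section is

\begin{theorem}\label{taming}
If $m=2$, there is a smooth real $2$-form $\tau$ along $\sF$ which is closed on
every leaf and whose $(1,1)$-part is positive at every point.
\end{theorem}

This is a foliated counterpart of a property of compact complex surfaces with
even $b_1$, which are in fact K\"ahler (\cite{Bu99}, \cite{La99}). We first set up
some tools, for arbitrary $m$.

Put $\Theta=\bigwedge_j i\,\omega_j\wedge\bar\omega_j$. A smooth real vector field
$Y$ is called {\it adapted} if all the functions $\omega_j(Y)$ are constant. Its flow
preserves each $\omega_j$, hence $\sF$ and $\Theta$. Fix adapted fields
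$Y_1,\dots,Y_N$ which span the tangent space of $X$ at every point, and put
$$\Phi_s=\exp(s_1Y_1)\circ\cdots\circ\exp(s_NY_N),\qquad s\in\bR^N.$$

We recall the standard structure of such a foliation. Let $\Gamma\subset\bC^r$ be the
group of periods of $(\omega_1,\dots,\omega_r)$, and let $\hat X\to X$ be the
covering given by the kernel of $\pi_1(X)\to\Gamma$. Integration gives a
$\Gamma$-equivariant submersion $\hat X\to\bC^r$, which the flows of adapted fields
trivialize. Its fibres are therefore connected, and they map isomorphically onto
the leaves. If $\Gamma'$ is the closure of $\Gamma$, we obtain a submersion
$$\nu:X\to B:=\bC^r/\Gamma'$$
onto a compact real torus. Each fibre $X_b$ of $\nu$ is a union of leaves, and each
of these leaves is dense in $X_b$. The maximum principle then gives:
\begin{equation}\label{max}
\text{a continuous function on $X_b$, holomorphic on the leaves, is constant.}
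\end{equation}

Let $\sA^k$ be the space of $k$-forms along $\sF$ which are smooth on $X$, and let
$\dF=\partial+\db$ be the differential along the leaves. Forms on $X$ are
restricted to $\sF$ without change of notation. For $u\in\sA^{2m}$ put
$\int u=\int_Xu\wedge\Theta$, and define a smooth function $\av u$ on $B$ by
$$\int(\phi\circ\nu)\,u=\int_B\phi\,\av u\,db\qquad\text{for all }\phi\in C^\infty(B),$$
where $db$ is the Haar measure. Thus $\av u(b)$ is an integral of $u$ over $X_b$
against a smooth positive density. Stokes' theorem gives $\av{\dF v}=0$.

Let $E^k$ be the closure of $\dF\sA^{k-1}$ in the space of $L^2$ forms along
$\sF$. For smooth $\dF$-closed forms we write $u\sim v$ if $u-v\in E^k$. The
relation $\sim$ is compatible with wedge products, and in top degree $u\sim v$
implies $\av u=\av v$. Smooth elements of $E^k$ are $\dF$-closed.

The equation $\Omega=\sigma\wedge\omega_1\wedge\cdots\wedge\omega_r$ defines a nowhere
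vanishing holomorphic $m$-form $\sigma$ along $\sF$.

\begin{lemma}\label{constant}
Let $\gamma$ be a closed form on $X$. If it has degree $2m$, then $\av\gamma$ is
constant on $B$. If it has degree $m$, then $\av{\gamma\wedge\sigma}$ and
$\av{\gamma\wedge\bar\sigma}$ are constant on $B$.
\end{lemma}

\begin{proof}
Let $\chi$ be a non-trivial character of $B$, viewed as a function on $X$. Then
$d\chi=\chi\,(\lambda-\bar\lambda)$ with $0\ne\lambda\in W$. Write
$\omega_1\wedge\cdots\wedge\omega_r=\lambda\wedge\omega'$ with
$\omega'\in\bigwedge^{r-1}W$. Since $\lambda\wedge\Omega=0$, the form
$d(\chi\,\gamma\wedge\Omega\wedge\bar\omega')$ is a non-zero constant multiple of
$\chi\,\gamma\wedge\sigma\wedge\Theta$. So all non-trivial Fourier coefficients of
$\av{\gamma\wedge\sigma}$ vanish. The claim for $\bar\sigma$ follows by
conjugation. For $\av\gamma$, replace $\Omega$ by
$\omega_1\wedge\cdots\wedge\omega_r$.
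\end{proof}

Choose closed real $1$-forms $\alpha_1,\dots,\alpha_{2m}$ on $X$ which, together
with the real and imaginary parts of the $\omega_j$, give a basis of
$H^1(X,\bR)$. Let $V$ be their real span. Since $X$ is a rational cohomology
torus, Lemma \ref{constant} allows us to normalize them so that
\begin{equation}\label{one}
\av{\alpha_1\wedge\cdots\wedge\alpha_{2m}}=1\quad\text{on } B.
\end{equation}

When $S$ is a Hodge star, the next lemma is a case of the leafwise Hodge theorem
of \'Alvarez L\'opez and Kordyukov \cite{ALK01}. We also need non-symmetric $S$,
so we give a direct proof. For a related smoothness theorem on linear foliations
of tori see \cite{Gl04}.

\begin{lemma}\label{hodge}
Let $S$ be a smooth bundle map from real $k$-forms to real $(2m-k)$-forms along
$\sF$, such that $u\wedge Su>0$ whenever $u\neq0$. For every real $\dF$-closed
$\alpha\in\sA^k$ there is a real $h\in\sA^k$ with $h\sim\alpha$ and $\dF(Sh)=0$.
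\end{lemma}

\begin{proof}
We work with real forms. The bilinear form $b_S(u,e)=\int e\wedge Su$ is bounded
and coercive on $L^2$. By the Lax--Milgram lemma there is a unique
$h\in\alpha+E^k$ with $b_S(h,e)=0$ for all $e\in E^k$. We must show that $h$ is
smooth; taking $e=\dF v$ then gives $\dF(Sh)=0$.

The operator $\Phi_s^*$ preserves $E^k$ and $\int$. So $\Phi_s^*h$ solves the same
problem for the data
$$\alpha_s=\Phi_s^*\alpha,\qquad S_s=\Phi_s^*\circ S\circ(\Phi_s^*)^{-1}.$$
These are smooth tensors, and they depend smoothly on $s$. The invertible operators
$T_s:E^k\to(E^k)^*$, $e\mapsto b_{S_s}(e,\cdot)$, therefore depend smoothly on $s$
in the operator norm. Hence
$$s\longmapsto\Phi_s^*h=\alpha_s-T_s^{-1}\,b_{S_s}(\alpha_s,\cdot)$$
is a smooth map to $L^2$. Differentiating at $s=0$, we find that all the
distributional Lie derivatives $L_{Y_N}^{i_N}\cdots L_{Y_1}^{i_1}h$ are in $L^2$.
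Near each point some of the $Y_i$ form a frame of $X$. By induction on the order,
$h$ lies in every Sobolev space, so it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{taming}]
By \eqref{one}, the quadratic form $c\mapsto\av{c\wedge c}$ on $\bigwedge^2V$ is
independent of the point of $B$ and has signature $(3,3)$. By Lemma
\ref{constant}, the equation $\av{c\wedge\sigma}=0$ amounts to at most two real linear
conditions. So we can choose $c\in\bigwedge^2V$ with
$$\av{c\wedge c}>0,\qquad\av{c\wedge\sigma}=0 .$$

Let $g$ be the fundamental form of a smooth Hermitian metric along $\sF$, and let
$*$ be its Hodge star. Lemma \ref{hodge} gives $h\sim c$ with $\dF{*h}=0$. The form
$\tau=h+*h$ is $\dF$-closed and self-dual, so
$$\tau=\varphi\,g+\rho+\bar\rho ,$$
with $\varphi$ a smooth real function and $\rho$ of type $(2,0)$. At every point
$\tau\wedge\tau\ge2\,h\wedge h$ and $\tau\wedge\sigma=2\,h\wedge\sigma$. Hence
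\begin{equation}\label{tau}
\av{\tau\wedge\tau}>0,\qquad\av{\tau\wedge\sigma}=0\qquad\text{on }B.
\end{equation}
It suffices to show that $\varphi$ has no zeros, for then $\tau$ or $-\tau$ is as
required. From $\dF\tau=0$ we get
\begin{equation}\label{closed}
\partial(\varphi g)+\db\rho=0,\qquad\text{hence}\qquad\partial\db(\varphi g)=0 .
\end{equation}
Suppose that $\varphi$ has a zero on a leaf $L\subset X_b$.

Assume first that $\varphi\equiv0$ on $L$. Then $\varphi\equiv0$ on $X_b$. By
\eqref{closed}, $\rho/\sigma$ is holomorphic on the leaves of $X_b$, so it is constant on
$X_b$ by \eqref{max}. The equation in \eqref{tau} forces this constant to be $0$.
Thus $\tau=0$ on $X_b$, contradicting the inequality in \eqref{tau}.

Assume now that $\varphi\not\equiv0$ on $L$. There is a coordinate ball in $L$ on which
$\varphi\neq0$ and which has a boundary point $x$ with $\varphi(x)=0$. The second equation in
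\eqref{closed} is a real elliptic equation of second order for $\varphi$. Hopf's
boundary lemma gives $\dF\varphi(x)\ne0$; as $\varphi(x)=0$, no sign condition on
the term of order zero is needed (\cite{GT01}, Lemma 3.4).

Put $G(t)=(t^2+\varepsilon^2)^{1/2}$. Using \eqref{closed} we compute
$$i\partial\db\big(G(\varphi)g\big)=G''(\varphi)\,i\partial\varphi\wedge\db\varphi\wedge g
+\big(G(\varphi)-\varphi\,G'(\varphi)\big)\,i\partial\db g .$$
The left hand side is $\dF$-exact, and $0\le G(t)-tG'(t)\le\varepsilon$. Therefore
$$\av{G''(\varphi)\,i\partial\varphi\wedge\db\varphi\wedge g}(b)=O(\varepsilon).$$
The integrand is non-negative. Near $x$ in $X_b$ the function $\varphi$ is a
coordinate and $|\partial\varphi|$ is bounded below by a positive constant. Moreover
$\int_{-\delta}^{\delta}G''(t)\,dt\to2$ as $\varepsilon\to0$, for every $\delta>0$.
So the left hand side is bounded away from $0$, a contradiction.
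\end{proof}

\section{A characterization of complex tori -- the foliated case}

We keep the notation of Section 4, with $m$ arbitrary.

\begin{theorem}\label{foliated}
Suppose that there is a real $\dF$-closed form $\tau\in\sA^2$ such that
\begin{enumerate}
\item the $(1,1)$-part $\tau^{1,1}$ is positive at every point;
\item $m=2$, or $\tau=\tau^{1,1}$.
\end{enumerate}
Then $X$ is biholomorphic to a complex torus.
\end{theorem}

The proof consists of four lemmas. For Hodge theory along K\"ahler leaves, which
the first of them uses in a simple form, compare \cite{DS02}.

\begin{lemma}\label{frame}
There are $\beta_1,\dots,\beta_m\in V_\bC$ and $\dF$-closed $(1,0)$-forms
$\eta_j\in\sA^1$ with $\eta_j\sim\beta_j$, such that $\eta_1,\dots,\eta_m$ are
independent at every point.
\end{lemma}

\begin{proof}
For a $1$-form $u$ along $\sF$ put $Ju=-iu^{1,0}+iu^{0,1}$ and
$Su=Ju\wedge\tau^{m-1}$. For real $u\neq0$ we have
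$$u\wedge Su=2i\,u^{1,0}\wedge u^{0,1}\wedge(\tau^{1,1})^{m-1}>0 .$$
Given $\alpha\in V$, Lemma \ref{hodge} yields $h\sim\alpha$ with
$\kappa\wedge\tau^{m-1}=0$, where $\kappa=\dF Jh$. If $m=1$, this says $\kappa=0$.
Let $m\ge2$. As $h$ is closed, $\kappa$ is a real $(1,1)$-form, and it is primitive
for $\tau^{1,1}$. Hence $\kappa^2\wedge\tau^{m-2}\le0$, with equality only where
$\kappa=0$. This form is $\dF$-exact, so again $\kappa=0$. Thus $h^{1,0}$ is
$\dF$-closed, and in particular holomorphic on the leaves.

Do this for a basis of $V$ and extend linearly. We obtain forms $h_\beta\sim\beta$ for
$\beta\in V_\bC$, with $h_{\bar\beta}=\overline{h_\beta}$. Put
$\eta_\beta=h_\beta^{1,0}$. For $\gamma_1,\dots,\gamma_m\in V_\bC$ the function
$\eta_{\gamma_1}\wedge\cdots\wedge\eta_{\gamma_m}/\sigma$ is constant on each
$X_b$, by \eqref{max}. To find its value we multiply by $\bar\sigma$, which allows
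us to replace each $\eta_{\gamma_i}$ by $h_{\gamma_i}$, and then we apply
$\av{\cdot}$. The result is
\begin{equation}\label{det}
\eta_{\gamma_1}\wedge\cdots\wedge\eta_{\gamma_m}
=\frac{p(\gamma_1,\dots,\gamma_m)}{\av{\sigma\wedge\bar\sigma}\circ\nu}\,\sigma,
\qquad p(\gamma_1,\dots,\gamma_m)=\av{\gamma_1\wedge\cdots\wedge\gamma_m\wedge\bar\sigma}.
\end{equation}
By Lemma \ref{constant}, $p$ is an alternating form on $V_\bC$ which does not
depend on the point of $B$.

By \eqref{one} we have $\av{h_{\alpha_1}\wedge\cdots\wedge h_{\alpha_{2m}}}=1$. So
at some point $x_0$ the map $\beta\mapsto h_\beta(x_0)$ is an isomorphism onto the
complexified cotangent space of the leaf. In particular $p\ne0$. Now \eqref{det}
shows that, at every point $x$, the map $\beta\mapsto\eta_\beta(x)$ is onto the
$(1,0)$-covectors of the leaf, and that its kernel is the fixed $m$-dimensional space
$$K=\{\beta\in V_\bC : p(\beta,\cdot,\dots,\cdot)=0\}.$$
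For $\beta\in\bar K$ the form $h_\beta$ has type $(1,0)$. For
$\beta\in K\cap\bar K$ it vanishes, so that $\beta=0$ by the choice of $x_0$. Take a basis
$\beta_1,\dots,\beta_m$ of $\bar K$ and put $\eta_j=h_{\beta_j}$.
\end{proof}

Let $\tilde\eta_j$ be a smooth $(1,0)$-form on $X$ which restricts to $\eta_j$.

\begin{lemma}\label{holo}
The form $d\tilde\eta_j$ lies in the ideal of $A^\bullet$ generated by
$\omega_1,\dots,\omega_r$.
\end{lemma}

\begin{proof}
The $(2,0)$-part of $d\tilde\eta_j$ lies in the ideal because it vanishes on the
leaves. To treat the $(1,1)$-part, let $Y$ be a smooth vector field of type $(0,1)$
with all $\bar\omega_i(Y)$ constant. Such fields span $T^{0,1}_X$ at every point,
and their real and imaginary parts are adapted. The form $\xi=L_Y\eta_j\in\sA^1$
is $\dF$-closed. It is the restriction of $i_Y\,d\tilde\eta_j$, so it has type
$(1,0)$. We have to show that $\xi=0$.

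Adapted flows preserve $E^1$, and $\eta_j-\beta_j$ is a smooth element of $E^1$.
Taking difference quotients, we get $L_Y(\eta_j-\beta_j)\in E^1$. Also
$L_Y\beta_j=d(\beta_j(Y))$. Hence $\xi\sim0$, and therefore
$\int i\,\xi\wedge\bar\xi\wedge\tau^{m-1}=0$. The integrand is non-negative and
vanishes only where $\xi$ does. So $\xi=0$.
\end{proof}

\begin{lemma}\label{asph}
$X$ is homotopy equivalent to a real torus. Consequently the complex
$(A^\bullet,d+\lambda\wedge)$ is acyclic for every non-zero $\lambda\in W$.
\end{lemma}

\begin{proof}
The vector fields along $\sF$ dual to $\eta_1,\dots,\eta_m$ commute, and they are
complete because $X$ is compact. So a leaf $L$ is the quotient of $\bC^m$ by a
discrete subgroup, and the periods of the $\eta_j$ embed $\pi_1(L)$ in $\bC^m$.

We claim that $\int_\ell\eta_j=\int_\ell\beta_j$ for every smooth loop $\ell$ in $L$.
For $\psi\in C_c^\infty(\bR^N)$ with support near $0$, consider the functional
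$$u\longmapsto\int_{\bR^N}\psi(s)\Big(\int_{\Phi_s\circ\ell}u\Big)ds$$
on $\sA^1$. It vanishes on $\dF\sA^0$. It is continuous for the $L^2$ norm, since
$(s,t)\mapsto\Phi_s(\ell(t))$ is a submersion near $s=0$. So it vanishes on
$\eta_j-\beta_j$. Letting $\psi$ tend to the Dirac mass proves the claim.

It follows that $\pi_1(L)\to H_1(X,\bR)$ is injective. Since
$\hat X\cong L\times\bC^r$ differentiably, $X$ is aspherical and
$\pi_1(L)=\ker(\pi_1(X)\to\Gamma)$. This kernel contains the commutator subgroup of
$\pi_1(X)$, which is therefore trivial. The fundamental group of a closed
aspherical manifold is torsion free, so $\pi_1(X)\cong\bZ^{2n}$.

Finally, $(A^\bullet,d+\lambda\wedge)$ computes the cohomology of a local system
of rank one. It is non-trivial, because the class of ${\rm Re}\,\lambda$ is non-zero. On
a torus such a local system has no cohomology.
\end{proof}

For $0\le j\le r$ let $W_j$ be the span of $\omega_1,\dots,\omega_j$, and put
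$C_j=A^\bullet/(W_j\wedge A^\bullet)$.

\begin{lemma}\label{lift}
For $0\le j\le r$ the following hold.
\begin{enumerate}
\item $H^\bullet(C_j,d+\lambda\wedge)=0$ for all $\lambda\in W\setminus W_j$.
\item The map $H^\bullet(X,\bC)\to H^\bullet(C_j,d)$ is surjective, and its
kernel is the ideal generated by $W_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\lambda\in W$ the space $H_\lambda:=H^\bullet(C_j,d+\lambda\wedge)$ has
finite dimension. Indeed, the graded pieces of $C_j$ for the holomorphic degree are the
Dolbeault complexes of the vector bundles
$\bigwedge^a(\Omega^1_X/W_j\otimes\sO_X)$.

The case $j=0$ is Lemma \ref{asph}. For $j\ge1$ we use induction and the exact sequence
$$0\longrightarrow C_j[-1]\xrightarrow{\ \omega_j\wedge\ }C_{j-1}
\longrightarrow C_j\longrightarrow0 .$$
Give $C_{j-1}$ the differential $d+(\lambda+t\omega_j)\wedge$, with $t\in\bC$. Up to
sign it induces $d+\lambda\wedge$ on both ends. The connecting homomorphism is
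$\delta+t$, where $\delta$ is an endomorphism of $H_\lambda$ which does not depend on $t$.

If $\lambda\notin W_j$, the middle complex is acyclic for every $t$. So $\delta$ has no
eigenvalue, and $H_\lambda=0$. This proves (1).

If $\lambda=0$, the middle complex is acyclic for $t\ne0$, so $\delta$ is
nilpotent. Take $t=0$, and let $x\in\ker\delta\cap{\rm im}\,\delta$. Then $x$ is the
image of a class $x'\in H^\bullet(C_{j-1},d)$ with $\omega_j\wedge x'=0$. By
induction $H^\bullet(C_{j-1},d)$ is the exterior algebra of $H^1(X,\bC)/W_{j-1}$.
So $x'$ is a multiple of $\omega_j$, and $x=0$. A nilpotent endomorphism whose
kernel and image meet only in $0$ is zero. Hence $\delta=0$, and the long exact sequence
gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliated}]
By Lemma \ref{holo}, $\tilde\eta_j$ is a cocycle of $C_r$. By Lemma \ref{lift},
$$\tilde\eta_j=\theta_j+\sum_i u_{ij}\,\omega_i ,$$
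where $\theta_j$ is a closed $1$-form on $X$ and the $u_{ij}$ are smooth functions.
Then $\theta_j$ has type $(1,0)$, so it is holomorphic, and it restricts to $\eta_j$ along
$\sF$. The $n$ closed holomorphic forms
$\omega_1,\dots,\omega_r,\theta_1,\dots,\theta_m$ are independent, and Lemma
\ref{qn} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $n=1$ is clear. For $n\ge2$ choose $W$ of dimension $n-2$, and combine
Theorems \ref{taming} and \ref{foliated}.
\end{proof}

Corollary \ref{three} is the case $n=3$.

\section{A characterization of complex tori -- the fibred case}

We prove Theorem \ref{fibred}. For the facts about surfaces see \cite{BHPV04}.

\begin{proof}[Case {\rm (a)}]
Among the dominant meromorphic maps from $X$ to compact K\"ahler manifolds $Y$,
choose one with $\dim Y$ maximal. After Stein factorization and resolution we may
assume that it is a holomorphic map $f:X'\to Y$ with connected fibres, where $X'$
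is a smooth modification of $X$ and $Y$ is still K\"ahler. A very general fibre
$F$ has dimension at most $2$. It has $\kappa(F)\ge0$, since $K_{X'}$ is effective.

Suppose $\kappa(F)>0$. Then $f_*\sO_{X'}(kK_{X'})$ has rank at least $2$ for some
$k$. The image of the relative $k$-canonical map is projective over $Y$, so it has
a K\"ahler model, and its dimension exceeds $\dim Y$. This contradicts maximality.

So $F$ is a point, an elliptic curve or a surface with $\kappa=0$. In each case
$b_1(F)\le2\dim F$. Lemma \ref{betti} gives
$$q(X)\ge q(Y)=\tfrac12\,b_1(Y)\ge\dim Y\ge n-2 ,$$
and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Case {\rm (b)}]
Let $f:X\to Y$ be the map and $F$ the K\"ahler fibre. Then $K_F$ is trivial. By the
theorems of Yau and Bochner, the holomorphic $1$-forms on $F$ are parallel for a
Ricci-flat metric. So $b_1(F)\le2\dim F$, with equality only if $F$ is a complex
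torus. By Lemma \ref{betti}, $W=f^*H^0(Y,\Omega^1_Y)$ has dimension at least
$\dim Y$. By Theorem \ref{zeros}, a basis of $W$ is independent at every point.
Hence $\dim W=\dim Y$, the map $f$ is a submersion, and its fibres are the leaves
of $\sF$. If they are points, Lemma \ref{qn} concludes the proof.

Otherwise, Lemma \ref{betti} now gives $b_1(F)=2\dim F$, so $F$ is a complex torus.
Every deformation in the large of a complex torus is a complex torus
(\cite{Ca04}, Theorem 2.1). Thus all fibres are K\"ahler. Locally over $Y$ they
carry smooth families of K\"ahler forms, by the stability theorem of Kodaira and
Spencer. A partition of unity on $Y$ glues these to a form $\tau$ to which Theorem
\ref{foliated} applies.
\end{proof}

\begin{proof}[Case {\rm (c)}]
By \eqref{H1}, $q(X)\ge2n-h^1(X,\sO_X)\ge n-2$.
\end{proof}

\begin{proof}[Case {\rm (d)}]
By (a) we may assume $a(X)=0$. After Stein factorization and resolution we have a
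holomorphic map $f:X'\to Y$ with connected fibres onto a smooth surface with
$a(Y)=0$. Here $X'\to X$ is a composition of blow-ups of points and smooth curves.
Its exceptional divisors are Moishezon, so none of them dominates $Y$. A general
fibre $F$ therefore avoids them, and it is an elliptic curve by adjunction. Lemma
\ref{betti} gives $b_1(Y)\ge4$. On a compact complex surface
$q(Y)=\lfloor b_1(Y)/2\rfloor$. So $q(X)>0$, and Corollary \ref{three} applies.
\end{proof}

\begin{remark}\label{torsion}
Theorem \ref{main} fails if one only assumes that $K_X$ is torsion. Let
$p:M\to E$ be the Blanchard--Sommese threefold of the introduction. Let $C\to E$ be
the double cover defined by $L^2$ and branched along a reduced divisor in $|L^4|$.
Then $K_C$ is the pull-back of $L^2$. So $M\times_EC$ has trivial canonical bundle,
and it is diffeomorphic to the product of $C$ with a real $4$-torus.

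Compose the covering involution of $C$ with the translation by a section of order
$2$. This gives a free holomorphic involution of $M\times_EC$. The quotient $X$ is a
rational cohomology torus with $2K_X\equiv0$, and $q(X)\ge1$ because $X$ maps onto
$E$. It is not a complex torus, since $C$ has genus greater than $1$.
\end{remark}

\section{Threefolds without closed holomorphic $1$-forms}

We end by recording what a negative answer to Catanese's question in dimension $3$
would have to look like.

\begin{corollary}
Let $X$ be a threefold with trivial canonical bundle which is a rational cohomology
torus but not a complex torus. Then
\begin{enumerate}
\item $X$ has no dominant meromorphic map to a curve or a surface, and
$h^1(X,\sO_X)\ge6$;
\item the map $d:H^0(X,\Omega^1_X)\to H^0(X,\Omega^2_X)$ is injective;
\item any two commuting holomorphic vector fields on $X$ are linearly dependent
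over $\bC$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (1) and (2) follow from Theorem \ref{fibred} and Corollary \ref{three}.
Let $v,w$ be linearly independent commuting holomorphic vector fields. Since
$a(X)=0$, we have $v\wedge w\ne0$. The form $L_v\Omega$ is exact and is a constant
multiple of $\Omega$. It vanishes, because $\int_X\Omega\wedge\bar\Omega\neq0$. Likewise
$L_w\Omega=0$. Hence $i_vi_w\Omega$ is a non-zero closed holomorphic $1$-form,
contradicting (2).
\end{proof}

We are not able to exclude such threefolds. Our method needs a closed holomorphic
$1$-form in order to reduce the problem to leaves of dimension $2$.

\begin{thebibliography}{BHPV04}

\bibitem[ALK01]{ALK01} \'Alvarez L\'opez, J. A., Kordyukov, Y. A.: \textit{Long time
behavior of leafwise heat flow for Riemannian foliations}, Compositio Math.
{\bf 125} (2001) 129--153.

\bibitem[BHPV04]{BHPV04} Barth, W. P., Hulek, K., Peters, C. A. M., Van de Ven, A.:
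\textit{Compact complex surfaces}, Springer (2004).

\bibitem[BCDG23]{BCDG23} Biswas, I., Cao, J., Dumitrescu, S., Guenancia, H.:
\textit{Geometry of $K$-trivial Moishezon manifolds: decomposition theorem and
holomorphic geometric structures}, arXiv:2306.16729.

\bibitem[Bl53]{Bl53} Blanchard, A.: \textit{Recherche de structures analytiques
complexes sur certaines vari\'et\'es}, C. R. Acad. Sci. Paris (1953) 657--659.

\bibitem[Bu99]{Bu99} Buchdahl, N.: \textit{On compact K\"ahler surfaces}, Ann. Inst.
Fourier {\bf 49} (1999) 287--302.

\bibitem[Ca95]{Ca95} Catanese, F.: \textit{Compact complex manifolds bimeromorphic
to tori}, Abelian varieties (Egloffstein, 1993), de Gruyter (1995) 55--62.

\bibitem[Ca04]{Ca04} Catanese, F.: \textit{Deformation in the large of some complex
manifolds, I}, Ann. Mat. Pura Appl. {\bf 183} (2004) 261--289.

\bibitem[COP10]{COP10} Catanese, F., Oguiso, K., Peternell, T.: \textit{On
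volume-preserving complex structures on real tori}, Kyoto J. Math. {\bf 50} (2010)
753--775. Statements are numbered as in arXiv:0912.5313.

\bibitem[CKSW26]{CKSW26} Corr\^ea, M., Koll\'ar, J., Schreieder, S., Wang, B.:
\textit{The topology of K\"ahler manifolds and $1$-forms without zeros},
arXiv:2610.04314.

\bibitem[DLY24]{DLY24} Davis, D., L\H{o}rincz, A. C., Yang, R.: \textit{Archimedean
zeta functions, singularities, and Hodge theory}, arXiv:2412.07849.

\bibitem[DJL17]{DJL17} Debarre, O., Jiang, Z., Lahoz, M.: \textit{Rational
cohomology tori}, with an appendix by W. F. Sawin, Geom. Topol. {\bf 21} (2017);
arXiv:1509.01043.

\bibitem[DS02]{DS02} Deninger, C., Singhof, W.: \textit{Real polarizable Hodge
structures arising from foliations}, arXiv:math/0204111.

\bibitem[GT01]{GT01} Gilbarg, D., Trudinger, N. S.: \textit{Elliptic partial
differential equations of second order}, Springer (2001).

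\bibitem[Gl04]{Gl04} Glutsyuk, A.: \textit{Simultaneous metric uniformization of
foliations by Riemann surfaces}, Comment. Math. Helv. {\bf 79} (2004) 704--752.

\bibitem[GL87]{GL87} Green, M., Lazarsfeld, R.: \textit{Deformation theory, generic
vanishing theorems, and some conjectures of Enriques, Catanese and Beauville},
Invent. Math. {\bf 90} (1987) 389--407.

\bibitem[La99]{La99} Lamari, A.: \textit{Courants k\"ahl\'eriens et surfaces
compactes}, Ann. Inst. Fourier {\bf 49} (1999) 263--285.

\bibitem[Lo85]{Lo85} Loeser, F.: \textit{Quelques cons\'equences locales de la
th\'eorie de Hodge}, Ann. Inst. Fourier {\bf 35} (1985) 75--92.

\bibitem[PV25]{PV25} Pipitone Federico, A., Verbitsky, M.: \textit{Exotic
hypercomplex structures on a torus do not exist}, arXiv:2506.18179.

\bibitem[Sc19]{Sc19} Schreieder, S.: \textit{Zeros of holomorphic one-forms and
topology of K\"ahler manifolds}, arXiv:1906.07598.

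\bibitem[So75]{So75} Sommese, A. J.: \textit{Quaternionic manifolds}, Math. Ann.
{\bf 212} (1975) 191--214.

\bibitem[WYZ26]{WYZ26} Wang, Q., Yau, S.-T., Zheng, F.: \textit{Orthogonal complex
structures on flat tori}, arXiv:2609.08238.

\end{thebibliography}
\end{document}
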